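\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[height=22.7cm, width=17cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\bt}{{\bf t}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ii}{{\rm i}}
\newcommand{\sS}{{\mathsf s}}
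\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[TDE of ADE type and GW invariants]
{Topological difference equations of ADE type and Gromov--Witten invariants of Fano orbifold lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every Fano orbifold projective line we attach a linear difference equation with values in a simple Lie algebra of type A, D or E. We prove that its formal solutions give the $k$-point functions of Gromov--Witten invariants in all genera and degrees. Descendants of the unit class and an arbitrary twisted background are allowed. For the lines $\PP^1_{m_1,m_2}$ this proves the conjecture of Huang and Yang for all $(m_1,m_2)$; it was known when $m_1$ or $m_2$ is~$1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
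Let $m_1,m_2,m_3$ be positive integers with
$$\chi:=\frac1{m_1}+\frac1{m_2}+\frac1{m_3}-1>0,$$
and let $X=\PP^1_{m_1,m_2,m_3}$ be the projective line with orbifold points of these orders. The choice $m_3=1$ gives the A-series $\PP^1_{m_1,m_2}$. The triples $(2,2,n)$ and $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ give the D- and E-series. In this paper we express the Gromov--Witten (GW) invariants of $X$ through the formal solutions of one linear difference equation.

We begin with notation. The orbifold cohomology $\mathcal H$ of $X$ has dimension $l=m_1+m_2+m_3-1$. Put
$$\I=\{*\}\cup\{(i,p)\mid 1\le i\le 3,\ 1\le p<m_i\}.$$
A basis of $\mathcal H$ is formed by $\phi_0=1$, $\phi_*=[{\rm pt}]$ and the units $\phi_{i,p}$ of the twisted sectors. Their complex degrees are $q_0=0$, $q_*=1$, $q_{i,p}=p/m_i$. The nonzero Poincar\'e pairings are $\eta(\phi_0,\phi_*)=1$ and $\eta(\phi_{i,p},\phi_{i,m_i-p})=1/m_i$. The GW invariants of genus $g$ and degree $d$ are written $\langle\tau_{n_1}(\phi_{a_1})\cdots\tau_{n_k}(\phi_{a_k})\rangle_{g,d}$, with $\psi$-classes taken on the coarse curve. We use the basis of insertions
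\begin{gather*}
\gamma_{*,n}=(n+1)!\,\tau_n(\phi_*),\qquad \gamma_{(i,p),n}=m_i\,(p/m_i)_{n+1}\,\tau_n(\phi_{i,p}),\\
\gamma_{0,n}=n!\,\bigl(\tau_n(1)+\chi\,\mathsf h_n\,\tau_{n-1}(\phi_*)\bigr),
\end{gather*}
where $(q)_n$ is the rising factorial, $\mathsf h_n=1+\frac12+\dots+\frac1n$ and $\mathsf h_0=0$. Fix $Q\in\CC^*$, a value of $\log Q$, and a class $v=\sum v^{i,p}\phi_{i,p}$. The free energy and the \emph{$k$-point functions} are
\begin{gather}
\F=\sum_{g,d}\e^{2g-2}Q^d\Bigl\langle\exp\Bigl(\tau_0(v)+\e\sum_{a,n}t^a_n\gamma_{a,n}\Bigr)\Bigr\rangle_{g,d},\qquad
\nabla_a(\la)=\sum_{n\ge0}\la^{-n-1}\frac{\p}{\p t^a_n},\notag\\
F_{a_1,\dots,a_k}(\la_1,\dots,\la_k)=\nabla_{a_1}(\la_1)\cdots\nabla_{a_k}(\la_k)\F\,\big|_{\bt=0}.\label{defF}
\end{gather}
For dimension reasons, each coefficient of \eqref{defF} is a polynomial in $v$, $Q$ and $\e^{\pm1}$.

For $X=\PP^1$, Dubrovin and Yang \cite{DY} conjectured a trace formula for $F_{*,\dots,*}$, which was proved in \cite{DYZ, Mar}. They suggested that it extends to orbifold lines, and they left open its extension to descendants of the unit. Huang and Yang \cite{HY} found the expected formula for the A-series. Let $m_3=1$, $\rho=1/\chi$, and
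$$\mathsf W(z,s)=(z-\tfrac12)e_{1,m_1}-se_{1,l}+s\sum_{i=2}^le_{i,i-1}.$$
By \cite[Theorem 1]{HY}, for each $a\in\I$ the equation $\mathsf M(z-1,s)\mathsf W(z,s)=\mathsf W(z,s)\mathsf M(z,s)$ has a unique solution $\mathsf M_a=z^{1-q_a}(K_a+O(z^{-1}))$ with coefficients in $\CC(s)$. Here
$$K_{1,p}=\sum_{j=1}^pe_{j,m_1-p+j},\qquad K_*=\sum_{j=1}^{m_1}e_{j,j},\qquad K_{2,p}=-\sum_{j=1}^pe_{l-p+j,m_1+j}.$$
Their conjecture says that for $v=0$, $s=Q^\rho/\e$, $k\ge2$ and $a_1,\dots,a_k\in\I$,
\begin{equation}\label{HY}
F_{a_1,\dots,a_k}\prod_{j=1}^k\frac{s^{1-q_{a_j}}}{\la_j^{q_{a_j}}}
=-\sum_{\pi\in S_k/C_k}\frac{\Tr\prod_{j=1}^k\mathsf M_{a_{\pi(j)}}(\la_{\pi(j)}/\e,s)}{\prod_{j=1}^k(\la_{\pi(j)}-\la_{\pi(j+1)})}
-\frac{\delta_{k,2}\,\Delta_{a_1,a_2}}{\la_1^{q_{a_1}}\la_2^{q_{a_2}}(\la_1-\la_2)^2}.
\end{equation}
In this formula $\pi(k+1)=\pi(1)$, $\Delta_{*,*}=m_1\la_1\la_2$, $\Delta_{(i,p),(i,m_i-p)}=s(p\la_1+(m_i-p)\la_2)$, and $\Delta$ vanishes otherwise.\footnote{In \cite{HY} the factor $s$ in $\Delta$ is printed as $1/\e$. The two agree at $Q=1$. For general $Q$ the factor $Q^\rho$ is needed to cancel the pole at $\la_1=\la_2$.} Using \cite{FYZ}, they proved \eqref{HY} when $m_1$ or $m_2$ equals~$1$.

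We now define the equation for general $X$. View $\I$ as a Dynkin diagram with central node $*$ and legs $(i,1),\dots,(i,m_i-1)$, numbered outwards. Let $\g$ be the corresponding simple Lie algebra, $G$ the simply connected group, and $\TT\subset G$ the maximal torus, with Lie algebra $\h$. We identify $\h$ with $\h^*$ by the invariant form for which roots have square length~$2$. Write $\alpha_a$, $\omega_a$, $\ch_a$ for the simple roots, fundamental weights and fundamental characters. With $\zeta_i=e^{2\pi\ii/m_i}$, put
\begin{gather*}
H_*=\omega_*,\qquad H_{i,p}=\sum_{j=1}^{m_i-1}\zeta_i^{pj}(\alpha_{i,1}+\dots+\alpha_{i,j}),\qquad \xi_a=\la^{q_a}H_a\quad(a\in\I),\\
\xi_0=(\chi\log\la-\log Q)\,\omega_*+2\pi\ii\sum_{i,p}\frac{\omega_{i,p}}{m_i},\qquad
y^{\rm cl}=\xi_0-\sum_{i,p}\frac{v^{i,p}}{m_i\la}\,\xi_{i,p}.
\end{gather*}
Let $\sS_a(w)$ be the image of $\bigl(\begin{smallmatrix}w&-1\\1&0\end{smallmatrix}\bigr)$ in the subgroup $SL_2\subset G$ of the root $\alpha_a$, and consider
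\begin{equation}\label{St}
W=\sS_*(w_*)\prod_{i=1}^3\sS_{i,1}(w_{i,1})\cdots\sS_{i,m_i-1}(w_{i,m_i-1}).
\end{equation}
By Steinberg's theorem \cite[Theorem 7.9]{St}, the map $(w_a)\mapsto(\ch_aW)$ is an automorphism of affine space. We define $W(\la)$ to be the element \eqref{St} for which each $\ch_aW(\la)$ is the polynomial part of the Puiseux series $\ch_a(e^{y^{\rm cl}})$ at $\la=\infty$. It turns out that $w_*$ is linear in $\la$ and the other $w_a$ are constant. Extending the terminology of \cite{DYZ, HY}, we call
\begin{equation}\label{TDE}
M(\la-\tfrac\e2)=\Ad_{W(\la)}M(\la+\tfrac\e2),\qquad M\in\g,
\end{equation}
the \emph{topological difference equation} (TDE) of $X$.

Below, $m$ is a sufficiently divisible integer and a prime denotes $\p_\la$. The symbols $o$ and $O$ in $\la$ refer to $\la\to\infty$ and apply to each coefficient in the formal variables. For a Laurent series in $\la^{-1}$, the subscripts $+$ and $-$ denote its polynomial part and the remainder.

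\begin{theorem}\label{thm1}
There exist a $G$-valued series $U$ and an $\h$-valued series $Y$, with $U$ and $Y-\xi_0$ defined over $\CC((\la^{-1/m}))[[\e]]$, such that
\begin{equation}\label{diag}
U(\la-\tfrac\e2)^{-1}\,W(\la)\,U(\la+\tfrac\e2)=e^{Y(\la)}
\end{equation}
and $Y|_{\e=0}=\xi_0+o(1)$. The series
\begin{equation}\label{MA}
M_h=\Ad_Uh\quad(h\in\h),\qquad A=\Ad_U\Theta'-\e U'U^{-1},\qquad\text{where }\ \Theta'=\frac{\e\p_\la/2}{\sinh(\e\p_\la/2)}\,Y,
\end{equation}
do not depend on the choice of $(U,Y)$, and each $M_h$ solves the TDE. Moreover, $M_{\xi_a}$ $(a\in\I)$ and $N:=M_{\xi_0}-A$ are Laurent series in $\la^{-1}$, of degree at most $1$ and $0$ respectively, whose coefficients are polynomials in $\e$ and $v$.
\end{theorem}

Let $x$ be an auxiliary formal variable, and for $a\in\I\cup\{0\}$ set
\begin{equation}\label{R}
R_a(\la)=M_{\xi_a(\la)}(\la-x)+\delta_{a,0}\bigl(\e\p_x-A(\la-x)\bigr).
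\end{equation}
Thus the unit class corresponds to a differential operator. Given $a_3,\dots,a_k$ and a subset $P\subset\{3,\dots,k\}$, define
$$R^P_a(\la)=\sum_{(i_1,\dots,i_r)}\frac{[R_{a_{i_1}}(\la_{i_1}),[\cdots[R_{a_{i_r}}(\la_{i_r}),R_a(\la)]\cdots]]}{(\la_{i_1}-\la_{i_2})\cdots(\la_{i_{r-1}}-\la_{i_r})(\la_{i_r}-\la)},$$
where the sum runs over all orderings of $P$, and $R_a^\emptyset=R_a$. Our main result is the following.

\begin{theorem}\label{thm2}
Let $X$ be any Fano orbifold line, and let $v$ be arbitrary.

{\rm(i)} We have $\e F_a=(y^{\rm cl},\xi_a)-(A,M_{\xi_a})$ for $a\in\I$, and $\e F_0=\frac12(N,N)_-$.

{\rm(ii)} For $k\ge2$, $a_1\in\I$ and $a_2,\dots,a_k\in\I\cup\{0\}$,
\begin{equation}\label{main}
F_{a_1,\dots,a_k}=\sum_{P\sqcup P'=\{3,\dots,k\}}\Bigl(R^P_{a_1}(\la_1),\ \p_{\la_1}\frac{R^{P'}_{a_2}(\la_1)-R^{P'}_{a_2}(\la_2)}{\la_1-\la_2}\Bigr)\Big|_{x=0}.
\end{equation}

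{\rm(iii)} Take a representation of $\g$ whose trace form is $\kappa(\,,)$ with $\kappa\ne0$. For $k\ge2$ and $a_1,\dots,a_k\in\I$ we have, at $x=0$,
\begin{multline}\label{cyc}
F_{a_1,\dots,a_k}=-\frac1\kappa\sum_{\pi\in S_k/C_k}\frac{\Tr\prod_{j=1}^kR_{a_{\pi(j)}}(\la_{\pi(j)})}{\prod_{j=1}^k(\la_{\pi(j)}-\la_{\pi(j+1)})}\\
-\delta_{k,2}\,(H_{a_1},H_{a_2})\,\la_1^{q_{a_1}+q_{a_2}-1}\,\frac{(1-q_{a_2})\la_1+q_{a_2}\la_2}{(\la_1-\la_2)^2}.
\end{multline}
\end{theorem}

The only functions missing from this list are $F_{0,\dots,0}$ with $k\ge2$. They are the Taylor coefficients of the formula for $\nabla_0\F$ in Proposition~\ref{unit}. So every GW invariant of $X$ is covered. Specializing Theorem~\ref{thm2} to type A, we obtain

\begin{theorem}\label{thm3}
The Huang--Yang formula \eqref{HY} holds for all $m_1,m_2\ge1$.
\end{theorem}

The proof in \cite{HY} goes through the bigraded Toda hierarchy. We instead show that the GW invariants and the solutions of the TDE satisfy the same loop equations, and that these have a unique solution. On the GW side we rely on the Givental--Teleman reconstruction \cite{G1, Te}, in the form given by Milanov \cite{Mil}, and on the monodromy computed by Milanov, Shen and Tseng \cite{MST}.

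Several ideas are borrowed. Loop equations for trace formulas of differential systems are due to Berg\`ere and Eynard \cite{BE}; see also \cite{BEM}. Marchal \cite{Mar} applied them to $\PP^1$ by passing from the difference system to a differential one, as we do near each branch point. Our deformation argument adapts the matrix-resolvent method \cite{BDY}. The operator $R_0$ is modelled on the logarithm of the Lax operator in \cite{CDZ}. For $\PP^1$, descendants of the unit are treated through open periods in \cite{BN}, and matrix resolvents for the extended Toda hierarchy are developed in \cite{YZ}. Fundamental characters serve as coordinates on the relevant Frobenius manifolds in \cite{DZ}, and Steinberg's section is used to describe ADE spectral curves in \cite{NP}.

Section~\ref{s2} contains the proof of Theorem~\ref{thm1}. In Section~\ref{s3} we deduce Theorem~\ref{thm3} from Theorem~\ref{thm2} and compute two examples. The loop equations are established in Sections~\ref{s4} and~\ref{s5}, and Theorem~\ref{thm2} is proved in Section~\ref{s6}.

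\section{Formal solutions to the TDE of ADE type}\label{s2}
In this section we prove Theorem~\ref{thm1}. Let $L\subset G$ be the Levi subgroup of the legs, and $\rho_i$ the half-sum of the positive roots of the $i$th leg. Denoting the simple reflections by $s_a$, put
$$\nu=-\sum_i\frac{\rho_i}{m_i},\qquad \sigma=\prod_is_{i,1}\cdots s_{i,m_i-1},\qquad d_*=1,\qquad d_{i,p}=1-\frac p{m_i}.$$
Realize the $i$th leg by $\alpha_{i,p}=\varepsilon_p-\varepsilon_{p-1}$. Then $\sigma$ acts on it by $\varepsilon_j\mapsto\varepsilon_{j+1}$, with $j$ taken mod $m_i$, and $H_{i,p}=\sum_j\zeta_i^{pj}\varepsilon_j$. One reads off
\begin{equation}\label{roots}
\chi\omega_*=\sum_ad_a\alpha_a,\qquad \sigma\nu-\nu=\chi\omega_*-\alpha_*,\qquad \sigma H_a=e^{-2\pi\ii q_a}H_a.
\end{equation}
The $H_a$ form a basis of $\h$. Their nonzero pairings are $(H_*,H_*)=1/\chi$ and $(H_{i,p},H_{i,m_i-p})=m_i$. We denote the dual basis by $H^a$.

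\begin{lemma}\label{nu}
For every root $\beta$ we have $|(\nu,\beta)|<1$.
\end{lemma}
\begin{proof}
This is clear for roots of $L$. Any other root $\beta$ pairs to $0$ or $\pm1$ with all roots of $L$. So its projection $\beta_i$ to the $i$th leg is zero or is Weyl conjugate to a fundamental weight of $A_{m_i-1}$, say the $p$th. In the latter case
$$|(\rho_i,\beta_i)|\le \tfrac12p(m_i-p)=\tfrac12m_i(\beta_i,\beta_i).$$
Since $(\beta,\omega_*)\ne0$, we have $\sum_i(\beta_i,\beta_i)<2$. The lemma follows.
\end{proof}

For a ring $\R$ that is complete with respect to an ideal $\m$, let $\K$ be the kernel of $G(\R)\to G(\R/\m)$. We need two cases:
\begin{itemize}
\item[(I)] $\R=\CC[v][[\la^{-1/m},\e/\la]]$ and $\m=(\la^{-1/m},\e/\la)$;
\item[(II)] $\R=\mathbb F[[\e]]$ and $\m=(\e)$, where $\mathbb F$ is a ring of holomorphic germs in $\la$, or a field of formal or convergent Puiseux series at infinity.
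\end{itemize}
In both cases the shifts $f^\pm(\la)=f(\la\pm\e/2)$ act trivially on $\m^j/\m^{j+1}$.

\begin{lemma}\label{shape}
For $W(\la)$, the coordinates $w_{i,p}$ are independent of $\la$, and $w_*=c\la+c'$. They are polynomial in $v$, and $c\neq0$ does not depend on $v$. In case {\rm(I)} there is a constant $C\in L$ with
$$\la^{-\nu}W(\la)\la^\nu\in\K\,Ce^{\xi_0}C^{-1}\K.$$
\end{lemma}
\begin{proof}
First take arbitrary constants $w_{i,p}$ and $w_*=c\la+c'$, $c\ne0$, in \eqref{St}. Denote the root subgroups by $x_\beta$. Then
$$\sS_*(w)=x_{-\alpha_*}(1/w)\,w^{\alpha_*}x_{\alpha_*}(-1/w).$$
The product of the other factors is $\dot\sigma n$, where $\dot\sigma=\prod\sS_{i,p}(0)$ and $n$ lies in the negative unipotent subgroup of $L$. Hence
$$W=x_{-\alpha_*}(1/w_*)\;w_*^{\alpha_*}\dot\sigma\;x_{\sigma^{-1}\alpha_*}(\pm1/w_*)\,n.$$
Conjugation by $\la^{-\nu}$ moves the two root elements into $\K$, by Lemma~\ref{nu}. It also moves $n$ into $\K$, because $\nu$ is positive on the negative roots of $L$. By \eqref{roots} we get
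\begin{equation}\label{KDK}
\la^{-\nu}W\la^\nu\in\K\,\la^{\chi\omega_*}c^{\alpha_*}\dot\sigma\,\K.
\end{equation}
As $(\chi\omega_*,\omega_a)=d_a$, it follows that $\ch_aW=O(\la^{d_a})$ and $\ch_*W=c\la+o(\la)$. So the polynomials $\ch_{i,p}W$ and $\ch_*W-w_*$ do not involve $w_*$. The prescribed characters of $W(\la)$ are constants for $a\ne*$, and $e^{(\omega_*,\xi_0)}+{\rm const}$ for $a=*$. Steinberg's theorem now gives the first assertions, with $c=e^{(\omega_*,\xi_0(1))}$.

The elements $c^{\alpha_*}\dot\sigma$ and $e^{\xi_0(1)}$ of $L$ are semisimple, and the character $\omega_*$ equals $c$ on both. On the standard module of the $i$th leg, each has eigenvalues proportional to the $m_i$th roots of unity. So both have trace zero in the irreducible $L$-modules with highest weights $\omega_{i,p}$. These modules and $\pm\omega_*$ generate the representation ring of $L$, so the two elements are conjugate in $L$. Since $\la^{\chi\omega_*}$ is central in $L$, the last assertion follows from \eqref{KDK}.
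\end{proof}

\begin{lemma}\label{gauge}
Let $D$ be a point of $\TT$ such that, for every positive root $\beta$, $D^{-\beta}\in\R$ and $1-D^{-\beta}$ is a unit. For each $\mathcal W\in\K D\K$ there is $U\in\K$ with $(U^-)^{-1}\mathcal WU^+\in D\,(\K\cap\TT)$.
\end{lemma}
\begin{proof}
Use the triangular decomposition $\K=\K_-\K_0\K_+$. Since $D^{-1}\K_+D\subset\K_+$ and $D\K_-D^{-1}\subset\K_-$, we have $\K D\K=\K_-D\K_0\K_+$. Suppose that $\mathcal W=e^{Z_-}Dk_0e^{Z_+}$ with $Z_\pm\equiv0$ mod $\m^j$. Apply the transformation by $e^{V_-}e^{V_+}$, where $V_\pm\equiv0$ mod $\m^j$. Modulo $\m^{j+1}$, it adds $(1-\Ad_D^{-1})V_+$ to $Z_+$ and $-(1-\Ad_D)V_-$ to $Z_-$. Both operators are invertible, so we can raise $j$ by one. The product of these transformations converges.
\end{proof}

We recall that, $G$ being simply connected, the stabilizer of a point of $\TT$ in the Weyl group is generated by the reflections in the roots that equal~$1$ on it. The point is \emph{regular} if there are no such roots, and its centralizer is then $\TT$. For example, $e^{\xi_0}$ is regular.

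\begin{lemma}\label{uniq}
In case {\rm(II)}, suppose that $W=U_0e^{Y_0}U_0^{-1}$ with $U_0\in G(\mathbb F)$ and $e^{Y_0}$ regular. Then \eqref{diag} has a solution with $Y|_{\e=0}=Y_0$, and the series \eqref{MA} depend only on $W$ and $Y_0$. They satisfy $\e M_h'=-[A,M_h]$. The $\h$-valued series $J$ defined by $(J,h)=(A,M_h)$ is $Y_0+O(\e^2)$.
\end{lemma}
\begin{proof}
Existence follows from Lemma~\ref{gauge} applied to $(U_0^-)^{-1}WU_0^+$. Let $(U,Y)$ and $(UV,\widetilde Y)$ be two solutions. Then $V|_{\e=0}$ centralizes $e^{Y_0}$, so it lies in $\TT$. The lowest off-diagonal term of $V$ is annihilated by $1-\Ad_{e^{Y_0}}$, so it vanishes. Thus $V$ is $\TT$-valued and $\widetilde\Theta'=\Theta'+\e V^{-1}V'$, which leaves \eqref{MA} unchanged. The differential equation is immediate from \eqref{MA}.

Finally, $J=\Theta'-\e(U^{-1}U')_\h$. The $\h$-component of \eqref{diag} at order $\e$ gives $Y=Y_0+\e(U^{-1}U')_\h+O(\e^2)$.
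\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{shape}, we may apply Lemma~\ref{gauge} in case (I) to $C^{-1}(\la-\frac\e2)^{-\nu}W(\la+\frac\e2)^\nu C$ with $D=e^{\xi_0}$. This gives a solution with $U\in\la^\nu C\K$ and $Y-\xi_0\in\h\otimes\m$. For any two solutions as in the theorem, the points $e^{Y|_{\e=0}}$ are Weyl conjugate and have the same regular leading term $e^{\xi_0}$. So they coincide, and Lemma~\ref{uniq} gives independence of the choice. The TDE follows from \eqref{diag}.

For our solution, $M_h$ and $N$ lie in $\Ad_{\la^\nu}(\g\otimes\R)$, and $J-\xi_0\in\h\otimes\R$. Lemmas \ref{nu} and \ref{uniq} therefore give
\begin{equation}\label{est}
[\e^n]M_h=o(\la^{1-n}),\qquad [\e^n]N=o(\la^{1-n}),\qquad J=Y|_{\e=0}+O(\e^2\la^{-2}).
\end{equation}
It remains to exclude fractional powers. By \eqref{roots}, the substitution $\la\mapsto e^{2\pi\ii}\la$ sends $\xi_0$ to $\sigma^{-1}(\xi_0+2\pi\ii\alpha_*)$ and $\xi_a$ to $\sigma^{-1}\xi_a$ for $a\in\I$. If it sends $(U,Y)$ to $(\check U,\check Y)$, then $(\check U\dot\sigma^{-1},\sigma\check Y-2\pi\ii\alpha_*)$ is another solution as in the theorem. Hence the substitution sends $M_h$ to $M_{\sigma h}$ and $A$ to $A+2\pi\ii M_{\alpha_*}$. So it fixes $M_{\xi_a}$ and $N$.
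\end{proof}

The same argument shows that the $R_a$ in \eqref{R} are Laurent series in $\la^{-1}$ of degree at most~$1$.

\section{The A-series and first computations}\label{s3}
\begin{proof}[Proof of Theorem~\ref{thm3}, assuming Theorem~\ref{thm2}]
Let $m_3=1$ and $v=0$, so that $G=SL_l$. Order the standard basis as $\varepsilon_{m_1-1},\dots,\varepsilon_0,\varepsilon'_0,\dots,\varepsilon'_{m_2-1}$, with $\alpha_*=\varepsilon_0-\varepsilon'_0$. Then
$$H_{1,p}=\sum_j\zeta_1^{pj}\varepsilon_j,\qquad H_{2,p}=-\sum_j\zeta_2^{pj}\varepsilon'_j,\qquad H_*+\frac{m_1}lI_l=\sum_j\varepsilon_j.$$
Put $b=\la Q^{-\rho}$ and $\mathcal C(\la)=be_{1,m_1}-e_{1,l}+\sum_{i\ge2}e_{i,i-1}$. Then $\mathsf W(\la/\e,s)=s\,\mathcal C(\la-\e/2)$. The eigenvalues of $\mathcal C$ are the roots of $\mu^{m_1}+\mu^{-m_2}=b$, namely
$$\mu_j=\zeta_1^jb^{1/m_1}(1+o(\la^{-1})),\qquad \mu'_j=\zeta_2^{-j}b^{-1/m_2}(1+o(\la^{-1})).$$
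Their leading terms are the entries of $e^{\xi_0}$, up to a common constant factor. So a constant multiple of $\mathcal C$ has the same characters as $W$.

We claim that it is conjugate to $W$ by a constant matrix. The product of the $\sS_a(w_a)$ in the linear order of the diagram is a companion matrix. Successive conjugation by the constant elements $\sS_{1,m_1-1}\cdots\sS_{1,j}$, for $j=1,\dots,m_1-1$, turns it into \eqref{St}. A constant multiple of $\mathcal C$ is conjugate to a companion matrix by a constant diagonal matrix, and a companion matrix is determined by its characters. This proves the claim, so we may replace $W$ by $\mathcal C$ in the TDE.

At $\e=0$, $M_h$ is the combination of the spectral projectors $\Pi(\mu)$ of $\mathcal C$ whose coefficients are the entries of $h$. Computing left and right eigenvectors gives
$$\Pi(\mu)_{ik}=\frac{\mu^{m_1+k-i}}{m_1\mu^{m_1}-m_2\mu^{-m_2}}\times\begin{cases}1,&k\le m_1,\\-\mu^{-l},&k>m_1.\end{cases}$$
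Modulo $o(1)$, the entry $\Pi(\mu_j)_{ik}$ is $m_1^{-1}(\zeta_1^jb^{1/m_1})^{k-i}$ for $k\le m_1$ and zero for $k>m_1$. Likewise $\Pi(\mu'_j)_{ik}$ is $m_2^{-1}(\zeta_2^{-j}b^{-1/m_2})^{k-i}$ for $k>m_1$ and zero for $k\le m_1$. Summing over $j$, we find
$$M_{H_a}+\delta_{a,*}\tfrac{m_1}lI_l=b^{1-q_a}K_a+o(1).$$
By \eqref{est}, this also holds to all orders in $\e$. Since $\la^{q_a}M_{H_a}$ has only integer powers, the uniqueness in \cite[Theorem 1]{HY} yields
$$\mathsf M_a(\la/\e,s)=s^{1-q_a}M_{H_a}(\la)+\delta_{a,*}\tfrac{m_1}lI_l.$$

Now use \eqref{cyc} in the standard representation, where $\kappa=1$. For $k\ge3$ the scalar matrix does not contribute, because the coefficients \eqref{ins} below add up to zero around a cycle. For $k=2$ it replaces $(H_*,H_*)=m_1m_2/l$ by $m_1$ in the correction term. This gives \eqref{HY}.
\end{proof}

\begin{example}
Let $X=\PP^1_{2,2,2}$ and $v=0$, so that $\g$ is of type $D_4$. Then $\ch_{i,1}W=0$ and $\ch_*W=-\la Q^{-2}-2$. Hence $Y|_{\e=0}=\omega_*\log\mu+\pi\ii\sum_i\omega_{i,1}$, where $\mu^2+\mu^{-2}=\la Q^{-2}$. Theorem~\ref{thm2}(i) gives $\langle\tau_{2d-2}(\phi_*)\rangle_{0,4d}=1/d!^2$.
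\end{example}

\begin{example}
Let $X=\PP^1$. As $Q\to0$ we have $N=-\frac{\e^2}{12\la^2}\omega_*+O(\la^{-4})$. Theorem~\ref{thm2}(i) gives $\langle\gamma_{0,3}\rangle_{2,0}=\frac1{576}$. This agrees with the known values $\langle\tau_3(1)\rangle_{2,0}=-\frac1{240}$ and $\langle\tau_2(\phi_*)\rangle_{2,0}=\frac7{5760}$.
\end{example}

\section{Loop equations for the GW invariants}\label{s4}
Let $\E$ be quantum multiplication by the Euler vector field at $v$. From now on we assume that $\E$ has $l$ distinct eigenvalues $u_1,\dots,u_l$. Such $v$ are dense. Indeed, the quantum cohomology of $X$ is generically semisimple \cite{MST}, and the condition is preserved by the unit and Euler flows, which span the directions complementary to the twisted sectors. The formulas to be proved are coefficientwise polynomial in $v$, so nothing is lost.

Extend the form of $\h$ to $\h\oplus\CC\delta$, with $\delta$ in its kernel. The \emph{calibrated periods} are linear in $E\in\h\oplus\CC\delta$. They are defined by $\widetilde I^{(-1)}_\delta=2\pi\ii\,\phi_*$,
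$$\widetilde I^{(-1)}_h=(h,\omega_*)\la\,\phi_0+(h,\xi_0)\phi_*+\sum_{i,p}(h,H_{i,m_i-p})\frac{\la^{1-p/m_i}}{1-p/m_i}\,\phi_{i,p}\qquad(h\in\h),$$
and $\p_\la\widetilde I^{(n)}=\widetilde I^{(n+1)}$. Here powers are integrated without constants, and the $n$th primitive of $\log\la$ is $\la^n(\log\la-\mathsf h_n)/n!$. Let $S(z)=\sum S_kz^{-k}$ be Givental's calibration at $v$, so that $S_0=1$ and $\eta(S_{k+1}\phi,\phi')$ is the genus zero correlator of $\tau_k(\phi)\tau_0(\phi')$ at $v$. The \emph{periods} are $I^{(n)}_E=\sum_k(-1)^kS_k\widetilde I^{(n+k)}_E$. They converge for large $\la$ and satisfy
\begin{equation}\label{ODE}
(\la-\E)I^{(n+1)}_E=(\theta-n-\tfrac12)I^{(n)}_E,\qquad \eta\bigl(I^{(0)}_E,(\la-\E)I^{(0)}_{E'}\bigr)=(E,E'),
\end{equation}
where $\theta\phi_a=(\frac12-q_a)\phi_a$. So they continue along any path in $\CC\setminus\{u_j\}$ that starts at a large positive $\la$.

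We use the following result of Milanov, Shen and Tseng \cite[Section 3]{MST} (see also the summary in \cite[Section 2]{CM}). The local form of the periods in it is Givental's \cite{G2}.

\begin{prop}[\cite{MST, G2}]\label{MST}
For each path approaching $u_j$ there is a vector $E_j=\alpha+n\delta$, with $\alpha$ a root of $\g$ and $n\in\ZZ$, having the following properties along that path.
\begin{enumerate}
\item If $(E,E_j)=0$, then all $I^{(k)}_E$ are holomorphic at $u_j$.
\item $I^{(k)}_{E_j}$ is $(\la-u_j)^{-k-1/2}$ times a holomorphic function, and
$$I^{(0)}_{E_j}=\sqrt2\,(\la-u_j)^{-1/2}\bigl(e_j+O(\la-u_j)\bigr),$$
where $e_j$ is the $j$th idempotent, rescaled to length one.
\end{enumerate}
\end{prop}

In \cite{MST} the space $\h\oplus\CC\delta$ appears as $K^0(X)\otimes\CC$. The dictionary is $\alpha_*=\mathcal O$, $\alpha_{i,p}=\mathcal L_i^p-\mathcal L_i^{p-1}$ and $\delta=\mathcal O_{\rm pt}$, where $\mathcal L_i$ is the line bundle of degree $1/m_i$ attached to the $i$th orbifold point.

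Put $y_E=\eta(I^{(-1)}_E,1)$, and define $y(\la)\in\h$ by $(y,h)=y_h$. Then $y_\delta=2\pi\ii$. Since $\eta(e_j,1)\ne0$, the function $y_{E_j}$ is $\sqrt{\la-u_j}$ times a holomorphic unit at $u_j$.

Let $T=\sum_nT_nz^n\in\mathcal H[z]$ be the descendant variable, that is, the point $\tau_0(v)+\e\sum t^a_n\gamma_{a,n}$ with $\tau_n(\phi)$ read as $\phi z^n$. Let $\p[f]$ denote the derivative in the direction $f\in\mathcal H[z]$. Define
\begin{equation}\label{JGW}
J_E=\eta(\widetilde I_E^{(-1)},1)-\sum_{n\ge0}\eta(\widetilde I^{(-n)}_E,T_n)+\e^2\sum_{n\ge0}\p\bigl[\widetilde I^{(n+1)}_E(-z)^n\bigr]\F.
\end{equation}
Write $t^0(\la)=\sum_nt^0_n\la^n$ and $\Lambda(\la)=\la-\e t^0(\la)$. Substituting the calibrated periods, we find $J_\delta=2\pi\ii\Lambda'$. The restriction of $J$ to $\h$, viewed as an element of $\h$, is
\begin{equation}\label{Jinf}
J=y^{\rm cl}-\e\sum_{a\in\I\cup\{0\}}\sum_{n\ge0}t^a_n\,(\la^n\xi_a)'-\e\sum_{a\in\I}\la^{-q_a}H^a\,\nabla_a(\la)\F.
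\end{equation}
The harmonic numbers in $\gamma_{0,n}$ were chosen to make this formula hold.

\begin{definition}
A family $J_E(\la)$ of power series in $\e$ and $\bt$, linear in $E$, is \emph{admissible} if it has the following properties, understood coefficientwise.
\begin{itemize}
\item[(a)] It continues analytically along all paths in $\CC\setminus\{u_j\}$. Moreover $J_\delta=2\pi\ii\Lambda'$ and $J_E=y_E+O(\e)$.
\item[(b)] At infinity, $J-y^{\rm cl}+\e\sum t^a_n(\la^n\xi_a)'$ is a convergent Puiseux series of order $o(\la^{-1})$.
\item[(c)] The form $B$ on $\h$ defined by $B_{h,H_b}(\la,\mu)=-\e^{-1}\mu^{-q_b}\nabla_b(\mu)J_h(\la)$ is the expansion at $\mu=\infty$ of a function that continues in both variables. The difference $B_{h,h'}-(h,h')/(\la-\mu)^2$ is regular on the diagonal. We denote its value there by $B^{\rm reg}_{h,h'}(\la)$.
\item[(d)] For each path to $u_j$, with $E_j=\alpha+n\delta$, the following are holomorphic at $u_j$:
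$$J_E\quad\text{for }(E,E_j)=0,\qquad\text{and}\qquad J_{E_j}^2+\e^2B^{\rm reg}_{\alpha,\alpha}.$$
\end{itemize}
\end{definition}

The conditions in (d) are the linear and the quadratic loop equations.

\begin{prop}\label{GWadm}
The family \eqref{JGW} is admissible.
\end{prop}
\begin{proof}
Let $\mathcal A$ be the total ancestor potential at $v$. Up to a constant factor, $e^\F=\widehat S^{-1}\mathcal A$, and conjugation by $\widehat S$ turns the quantization of a linear Hamiltonian $f$ into that of $Sf$ \cite{G1, G2}. Hence
\begin{equation}\label{anc}
J_E=y_E-\sum_{n\ge0}\eta(I^{(-n)}_E,\bar T_n)+\e^2\sum_{n\ge0}\bar\p\bigl[I^{(n+1)}_E(-z)^n\bigr]\log\mathcal A,
\end{equation}
where $\bar T$ is the polynomial part in $z$ of $S(z)(T-v)$ and $\bar\p$ acts on $\bar T$. Ancestor correlators of fixed genus and number of points vanish for large powers of $\bar\psi$. So each coefficient of \eqref{anc} is a finite linear combination of components of periods. This proves (a) and the first part of (d). Together with \eqref{Jinf}, it also proves (b).

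Next, $B_{h,h'}=\sum_n\bar\p[I^{(n+1)}_{h'}(\mu)(-z)^n]J_h(\la)$. Each of its coefficients is a finite sum of products of periods, apart from the term
$$B^0=-\p_\mu\sum_{n\ge0}g_n,\qquad g_n=(-1)^n\eta\bigl(I_h^{(-n)}(\la),I^{(n)}_{h'}(\mu)\bigr).$$
Put $r_n=(-1)^n\eta(I_h^{(-n)}(\la),(\mu-\E)I^{(n)}_{h'}(\mu))$. Since $\E$ is symmetric and $\theta$ is skew, \eqref{ODE} gives $(\la-\mu)g_n=r_{n+1}-r_n$. Therefore
\begin{equation}\label{B0}
B^0=\p_\mu\,\frac{\eta\bigl(I_h^{(0)}(\la),(\mu-\E)I^{(0)}_{h'}(\mu)\bigr)}{\la-\mu}.
\end{equation}
This and the second identity in \eqref{ODE} prove (c). For $h=h'=E_j$, the same telescoping is valid for series in $\sqrt{\la-u_j}$. So \eqref{B0} is also the local propagator used in \cite{Mil}.

By Teleman's theorem \cite{Te}, $\mathcal A$ is given by Givental's formula. Milanov \cite[proof of Theorem 1.1]{Mil} shows that such a potential has the following property, for any semisimple Frobenius manifold with Euler field. Let $\Phi$ be the first-order operator for which $\Phi\mathcal A/\mathcal A$ is $\e^{-1}$ times \eqref{anc} with $E=E_j$, and let $P_0$ be the regular part of the local propagator on the diagonal. Then $({:}\Phi^2{:}+P_0)\mathcal A$ is holomorphic at $u_j$. Multiplied by $\e^2/\mathcal A$, this expression is $J_{E_j}^2+\e^2B^{\rm reg}_{\alpha,\alpha}$.
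\end{proof}

\begin{prop}\label{rigid}
There is only one admissible family.
\end{prop}
\begin{proof}
Suppose that two admissible families first differ at order $\e^r$. By (a), $r\ge1$. Let $D_E$ be the coefficient of $\e^r$ times a monomial in $\bt$ in their difference. Then $D_\delta=0$, and $D=o(\la^{-1})$ by (b). By (c), the two series $\e^2B^{\rm reg}$ agree modulo $\e^{r+1}$. So (d) says that $D_h$ for $h\perp\alpha$, and also $y_{E_j}D_\alpha$, are holomorphic at $u_j$. In particular $D_\alpha$ is $(\la-u_j)^{-1/2}$ times a holomorphic function.

For an orthonormal basis $(h_i)$ of $\h$, consider the $\mathcal H$-valued function
$$f(\la)=\sum_iD_{h_i}(\la)\,I^{(0)}_{h_i}(\la).$$
It does not depend on the basis. Near $u_j$, choose a basis containing $\alpha/\sqrt2$. Since $I^{(0)}_\delta=0$, Proposition~\ref{MST} shows that $f$ is single-valued there, with at most a simple pole whose residue is a multiple of $e_j$. This holds for all paths, so $f$ is single-valued on $\CC\setminus\{u_j\}$.

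At infinity $I^{(0)}_h=O(1)$, so $f=o(\la^{-1})$ and the residues add up to zero. The $e_j$ are linearly independent, so every residue vanishes, and $f=0$. By \eqref{ODE} the map $h\mapsto I^{(0)}_h$ is injective. Hence $D=0$, a contradiction.
\end{proof}

\section{Loop equations for the TDE}\label{s5}
In this section we build an admissible family from the TDE.

\begin{lemma}\label{spec}
We have $Y|_{\e=0}=y$. For $\la\notin\{u_j\}$, the point $e^{y(\la)}$ is regular and is conjugate to $W(\la)$. Along a path to $u_j$ with $E_j=\alpha+n\delta$, the only roots equal to $1$ on $e^{y(u_j)}$ are $\pm\alpha$.
\end{lemma}
\begin{proof}
By Proposition~\ref{MST}, $y$ is bounded near $u_j$ and has local monodromy $y\mapsto s_\alpha y-2\pi\ii n\alpha$. Hence $\ch_a(e^y)$ and $\Delta=\prod_\beta(1-e^{(\beta,y)})$, the product being over all roots, are entire. By \eqref{Jinf} we have $y=y^{\rm cl}+o(\la^{-1})$, so these functions are polynomials. Since $d_a\le1$, we also get $\ch_a(e^y)=\ch_a(e^{y^{\rm cl}})+o(1)$. Thus $\ch_a(e^y)=\ch_aW$. Consequently $e^y$ and $e^{Y|_{\e=0}}$ are Weyl conjugate. They have the same regular leading term, so $Y|_{\e=0}=y$.

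The degree of $\Delta$ is
$$\sum_{\beta>0}(\chi\omega_*,\beta)=2\sum_ad_a=l.$$
At each of the $l$ points $u_j$, the two factors with $\beta=\pm\alpha$ already produce a simple zero. So no other factor vanishes anywhere, and the remaining assertions follow.
\end{proof}

By Lemmas \ref{uniq} and \ref{spec}, the coefficients of $M_h$ and $A$ converge near infinity and continue along every path in $\CC\setminus\{u_j\}$, together with $y$.

\begin{lemma}\label{local}
Take a path to $u_j$ with $E_j=\alpha+n\delta$, and a weight $\omega$ with $(\omega,\alpha)=1$. Then $\widetilde A=A+2\pi\ii nM_\omega$ and all $M_h$ with $h\perp\alpha$ are holomorphic at $u_j$.
\end{lemma}
\begin{proof}
The element $e^{2\pi\ii n\omega}$ is central. Replace $W$ by $\widetilde W=e^{2\pi\ii n\omega}W$ and $y$ by $\widetilde y=y+2\pi\ii n\omega$. This keeps $M_h$ and changes $A$ into $\widetilde A$. The point $\bar y=\widetilde y(u_j)$ satisfies $(\alpha,\bar y)=0$, and $(\beta,\bar y)\notin2\pi\ii\ZZ$ for $\beta\ne\pm\alpha$. Put $\mathfrak l=\h\oplus\g_\alpha\oplus\g_{-\alpha}$. By the Jordan decomposition, after a constant conjugation we have $\widetilde W(u_j)=\exp(\bar y+e)$ with $e\in\mathfrak l$ nilpotent. The map $\exp$ is a local isomorphism at $\bar y+e$.

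We look for a series $\mathsf A=\sum\e^r\mathsf A_r$, holomorphic at $u_j$ and with $\mathsf A_0(u_j)=\bar y+e$, such that the parallel transport of $\e\p_\la+\mathsf A$ from $\la+\e/2$ to $\la-\e/2$ equals $\widetilde W(\la)$. At order zero this reads $\exp\mathsf A_0=\widetilde W$. At order $\e^r$ it prescribes $d\exp_{\mathsf A_0}(\mathsf A_r)$ in terms of $\mathsf A_0,\dots,\mathsf A_{r-1}$. So $\mathsf A$ exists.

The operator $\ad(\bar y+e)$ is invertible on $\mathfrak l^\perp$. Hence a gauge transformation $V$, holomorphic at $u_j$ and equal to $1$ at $(\la,\e)=(u_j,0)$, makes $\mathsf A$ take values in $\mathfrak l$. Its order zero comes from the implicit function theorem, and its higher orders from linear equations. At nearby points $\la\ne u_j$, a further gauge transformation $V_\alpha$ with values in the subgroup $SL_2$ of $\alpha$ makes the connection take values in $\h$.

Parallel transport is gauge covariant. So $U=VV_\alpha$ solves \eqref{diag} for $\widetilde W$, and the series $A$ attached to this solution by \eqref{MA} is $\mathsf A$. The corresponding $Y|_{\e=0}$ is close to $\bar y$, and its exponential is Weyl conjugate to $e^{\widetilde y}$. The stabilizer of $e^{\bar y}$ is $\{1,s_\alpha\}$, so after adjusting $V_\alpha$ we have $Y|_{\e=0}=\widetilde y$. Lemma~\ref{uniq} now gives $\widetilde A=\mathsf A$, and $M_h=\Ad_Vh$ for $h\perp\alpha$.
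\end{proof}

We next introduce the times $\bt$. Put $\Psi=Ue^{-\Theta/\e}$, where $e^{-\Theta/\e}$ is a formal $\TT$-valued symbol with logarithmic derivative $-\Theta'/\e$. Then $\e\Psi'=-A\Psi$ and $M_h=\Ad_\Psi h$. By \eqref{R},
$$R_a=\Psi(\la-x)\circ(\xi_a+\delta_{a,0}\,\e\p_x)\circ\Psi(\la-x)^{-1},$$
so the $R_a$ commute. They belong to the Lie algebra $\g((\la^{-1}))\oplus\CC[\la]\,\e\p_x$, with coefficients in $\CC[\e][[x]]$. This algebra is the direct sum of its $+$ and $-$ parts, and both are subalgebras. Order by order in $\bt$, there is therefore a unique factorization
\begin{equation}\label{Birk}
\exp\Bigl(\sum_{a,n}t^a_n\la^nR_a\Bigr)=g_-^{-1}g_+,\qquad g_+=g\,e^{\e t^0(\la)\p_x}.
\end{equation}
Here $g_-=1+O(\la^{-1})$ and $g$ are $G$-valued, and each coefficient of $g$ is polynomial in $\la$. Define
\begin{gather*}
R^\bt_a=g_+R_ag_+^{-1}=g_-R_ag_-^{-1},\\
\Psi^\bt=g\,\Psi(\Lambda-x)=g_-\Psi(\la-x)\exp\Bigl(\sum t^a_n\la^n\xi_a\Bigr),
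\end{gather*}
and
\begin{equation}\label{def}
M^\bt_h=\Ad_gM_h(\Lambda-x),\qquad A^\bt=-\e(\Psi^\bt)'(\Psi^\bt)^{-1}=\Lambda'\Ad_gA(\Lambda-x)-\e g'g^{-1}.
\end{equation}
The substitution of $\Lambda-x$ is made by Taylor expansion. We have $R_a^\bt=\la^{q_a}M^\bt_{H_a}$ for $a\in\I$. Also $M^\bt_h=\Ad_{g_-}M_h(\la-x)=o(\la)$, and every $R_a^\bt$ has degree at most~$1$. Differentiating \eqref{Birk} gives
\begin{gather}
\p_{t^b_n}\Psi^\bt=(\la^nR^\bt_b)_+\Psi^\bt=\Psi^\bt\la^n\xi_b-(\la^nR_b^\bt)_-\Psi^\bt,\label{flow}\\
\p_{t^b_n}R^\bt_a=[(\la^nR_b^\bt)_+,R^\bt_a].\label{lax}
\end{gather}
If $R^{[1]}_b\in\g$ denotes the coefficient of $\la$ in $R^\bt_b$, then
\begin{equation}\label{gen}
\sum_{n\ge0}\mu^{-n-1}(\la^nR^\bt_b(\la))_+=\frac{R^\bt_b(\mu)}{\mu-\la}-R_b^{[1]}.
\end{equation}

\begin{prop}\label{TDEadm}
The family defined at $x=0$ by $J_h=(A^\bt,M^\bt_h)$ and $J_\delta=2\pi\ii\Lambda'$ is admissible. For this family,
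$$B_{h,h'}(\la,\mu)=\frac{(M_h^\bt(\la),M^\bt_{h'}(\mu))}{(\la-\mu)^2}.$$
\end{prop}
\begin{proof}
Property (a) follows from \eqref{def} and Lemmas \ref{uniq} and \ref{spec}. We have $J=-\e((\Psi^\bt)^{-1}(\Psi^\bt)')_\h$, so the last expression in \eqref{flow} gives
\begin{equation}\label{dJ}
\p_{t^b_n}J_h=-\e\bigl((\la^n\xi_b)',h\bigr)+\e\bigl(\p_\la(\la^nR_b^\bt)_-,M^\bt_h\bigr).
\end{equation}
The last term is $O(\la^{-2})\,o(\la)=o(\la^{-1})$. At $\bt=0$ we have $J=y^{\rm cl}+o(\la^{-1})$ by \eqref{est}. This proves (b).

For $b\in\I$, the middle expression in \eqref{flow} gives $\p_{t^b_n}J_h=-\e(\p_\la(\la^nR_b^\bt)_+,M_h^\bt)$. With \eqref{gen}, this is the stated formula for $B$. Since $(M^\bt_h,M^\bt_{h'})=(h,h')$ and $\e (M^\bt_h)'=-[A^\bt,M^\bt_h]$, property (c) follows, and
$$\e^2B^{\rm reg}_{h,h}=-\tfrac{\e^2}2\bigl((M_h^\bt)',(M^\bt_h)'\bigr)=\tfrac12\bigl(A^\bt,\ad^2_{M^\bt_h}A^\bt\bigr).$$
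All roots have square length $2$. So for an orthonormal basis $(h_i)$ of $\h$, the operator $\frac12\sum_i\ad_{h_i}^2$ is the orthogonal projection onto $\h^\perp$. Conjugating this identity by $\Psi^\bt$, we obtain, for any $\h$-valued $f$,
\begin{equation}\label{cas}
\sum_i\Bigl((A^\bt+M^\bt_f,M^\bt_{h_i})^2+\e^2B^{\rm reg}_{h_i,h_i}\Bigr)=(A^\bt+M^\bt_f,A^\bt+M^\bt_f).
\end{equation}

To prove (d), use the notation of Lemma~\ref{local} and take $f=2\pi\ii n\Lambda'\omega$. Then
$$A^\bt+M^\bt_f=\Lambda'\Ad_g\widetilde A(\Lambda)-\e g'g^{-1}$$
is holomorphic at $u_j$, and so is $M^\bt_h$ for $h\perp\alpha$. Hence $J_h$ and $B^{\rm reg}_{h,h}$ are holomorphic for these $h$. Also $(A^\bt+M_f^\bt,M^\bt_\alpha)=J_{E_j}$. Apply \eqref{cas} with $h_1=\alpha/\sqrt2$. The right-hand side and the terms with $i\ne1$ are holomorphic, and the remaining term is $\frac12(J_{E_j}^2+\e^2B^{\rm reg}_{\alpha,\alpha})$.
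\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{s6}
By Propositions \ref{GWadm}, \ref{rigid} and \ref{TDEadm}, the family \eqref{JGW} coincides with the family built from the TDE. We first draw the consequence for the unit class.

\begin{prop}\label{unit}
Put $\widehat A=A^\bt-\Lambda'M^\bt_{\xi_0}$ at $x=0$. For all $\bt$,
$$\e\nabla_0(\la)\F=\Bigl(\frac{(\widehat A,\widehat A)}{2\Lambda'}\Bigr)_-.$$
\end{prop}
\begin{proof}
The Virasoro constraints $\mathsf L_ke^\F=0$, $k\ge-1$, hold for $X$ by \cite{G1, Te}; see \cite{JT} for the orbifold operators. In the basis $\gamma_{a,n}$, the operator $\mathsf L_k$ is the sum of three parts.
\begin{itemize}
\item The linear vector field given by
$$\gamma_{a,n}\mapsto(q_a+n)\gamma_{a,n+k}+\delta_{a,0}\,\chi\,\gamma_{*,n+k-1},$$
evaluated at the dilaton-shifted point $T-\gamma_{0,1}+\chi\gamma_{*,0}$. Insertions with a negative index are zero.
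\item The operator $\frac12\sum(H^a,H^b)\,\p_{t^a_n}\p_{t^b_{n'}}$, summed over $a,b\in\I$ and $n+n'+q_a+q_b=k$.
\item The function $\frac1{2\e^2}\eta\bigl((\chi\phi_*)^{k+1}\cup T_0,T_0\bigr)+\frac14\delta_{k,0}\sum_aq_a(1-q_a)$.
\end{itemize}
By \eqref{Jinf}, the series $\widehat J=J-\Lambda'\xi_0$ equals
$$-\e\chi\frac{t^0(\la)}\la\,\omega_*-\sum_{i,p}\frac{v^{i,p}\xi_{i,p}}{m_i\la}-\e\sum_{a\in\I}\Bigl(\sum_n(q_a+n)t^a_n\la^{q_a+n-1}H_a+\la^{-q_a}H^a\nabla_a(\la)\F\Bigr).$$
The same formula gives
$$\sum_iB^{\rm reg}_{h_i,h_i}=\sum_{a,b\in\I}(H^a,H^b)\la^{-q_a-q_b}\nabla_a(\la)\nabla_b(\la)\F+\frac1{2\la^2}\sum_aq_a(1-q_a).$$
Comparing terms, we see that $\e^2e^{-\F}\mathsf L_ke^\F$ is the coefficient of $\la^{-k-2}$ in
$$\tfrac12\sum_i\bigl(\widehat J_{h_i}^2+\e^2B^{\rm reg}_{h_i,h_i}\bigr)-\e\Lambda'\,\nabla_0(\la)\F.$$
So this series is polynomial in $\la$. By \eqref{cas} with $f=-\Lambda'\xi_0$, its first term is $\frac12(\widehat A,\widehat A)$. The coefficients of $1/\Lambda'$ are polynomial in $\la$, so we may divide by $\Lambda'$ and take the negative part.
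\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For $a\in\I$, part (i) follows by pairing \eqref{Jinf} with $\xi_a$ at $\bt=0$. For $a=0$ it is Proposition~\ref{unit} at $\bt=0$, where $\widehat A=-N$.

Let $a\in\I$ and $b\in\I\cup\{0\}$. Comparing \eqref{dJ} with the $t^b_n$-derivative of \eqref{Jinf}, we get
$$\nabla_a(\la)\,\p_{t^b_n}\F=-\bigl(R^\bt_a(\la),\p_\la(\la^nR_b^\bt)_-\bigr).$$
Multiply by $\mu^{-n-1}$ and sum over $n$. Since $(R^\bt_b)_+$ has degree at most $1$, the result is
\begin{equation}\label{two}
\nabla_a(\la)\nabla_b(\mu)\F=\Bigl(R^\bt_a(\la),\ \p_\la\frac{R^\bt_b(\la)-R_b^\bt(\mu)}{\la-\mu}\Bigr)\Big|_{x=0}.
\end{equation}
This holds for all $\bt$, so we may apply $\nabla_{a_j}(\la_j)$ for $j=3,\dots,k$. By \eqref{lax} and \eqref{gen},
$$\nabla_{a_j}(\la_j)R^\bt_a(\la)=\frac{[R^\bt_{a_j}(\la_j),R^\bt_a(\la)]}{\la_j-\la}-[R^{[1]}_{a_j},R_a^\bt(\la)].$$
The last term is the action of an element of $\g$ that does not depend on $\la$. It preserves brackets and the invariant form, so it drops out of every pairing of iterated brackets. We may therefore keep only the first term.

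This derivation inserts $R_{a_j}(\la_j)$ into an iterated bracket in every position. Between the factors with arguments $\la'$ and $\la''$, it appears with the coefficient
\begin{equation}\label{ins}
\frac1{\la_j-\la''}-\frac1{\la_j-\la'}=\frac{\la'-\la''}{(\la'-\la_j)(\la_j-\la'')}.
\end{equation}
In front of a first factor with argument $\la''$, the coefficient is $1/(\la_j-\la'')$. By induction, the derivations with $j\in P$ send $R_a$ to $R_a^P$. The Leibniz rule applied to \eqref{two} now gives \eqref{main} at $\bt=0$. This proves (ii).

Finally, let $a,b\in\I$. Then
$$(R_a^\bt,R^\bt_b)=(H_a,H_b)\la^{q_a+q_b},\qquad (R_a^\bt,\p_\la R^\bt_b)=q_b(H_a,H_b)\la^{q_a+q_b-1}.$$
So \eqref{two} becomes \eqref{cyc} with $k=2$, for all $\bt$. The correction term does not depend on $\bt$. By \eqref{ins}, each further derivation inserts one more factor into every position of every cycle, with the denominators required in \eqref{cyc}. This proves (iii).
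\end{proof}

\begin{thebibliography}{99}
\bibitem{BEM} R.~Belliard, B.~Eynard, O.~Marchal, Loop equations from differential systems on curves. Ann. Henri Poincar\'e 19 (2018), 141--161.
\bibitem{BE} M.~Berg\`ere, B.~Eynard, Determinantal formulae and loop equations. arXiv:0901.3273.
\bibitem{BDY} M.~Bertola, B.~Dubrovin, D.~Yang, Simple Lie algebras, Drinfeld--Sokolov hierarchies, and multi-point correlation functions. Mosc. Math. J. 21 (2021), 233--270.
\bibitem{BN} G.~Borot, P.~Norbury, Loop equations for Gromov--Witten invariants of $\PP^1$. arXiv:1905.01890.
\bibitem{CDZ} G.~Carlet, B.~Dubrovin, Y.~Zhang, The extended Toda hierarchy. Mosc. Math. J. 4 (2004), 313--332.
\bibitem{CM} J.~Cheng, T.~Milanov, Hirota quadratic equations for the Gromov--Witten invariants of $\PP^1_{n-2,2,2}$. arXiv:1910.03150.
\bibitem{DY} B.~Dubrovin, D.~Yang, On Gromov--Witten invariants of $\PP^1$. arXiv:1702.01669.
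\bibitem{DYZ} B.~Dubrovin, D.~Yang, D.~Zagier, Gromov--Witten invariants of the Riemann sphere. arXiv:1802.00711.
\bibitem{DZ} B.~Dubrovin, Y.~Zhang, Extended affine Weyl groups and Frobenius manifolds. Compositio Math. 111 (1998), 167--219.
\bibitem{FYZ} A.~Fu, D.~Yang, D.~Zuo, The constrained KP hierarchy and the bigraded Toda hierarchy of $(M,1)$-type. arXiv:2306.09115.
\bibitem{G1} A.~Givental, Gromov--Witten invariants and quantization of quadratic Hamiltonians. Mosc. Math. J. 1 (2001), 551--568.
\bibitem{G2} A.~Givental, $A_{n-1}$ singularities and $n$KdV hierarchies. Mosc. Math. J. 3 (2003), 475--505.
\bibitem{HY} Z.~Huang, D.~Yang, On Gromov--Witten invariants of $\PP^1$-orbifolds and topological difference equations. arXiv:2504.16375.
\bibitem{JT} Y.~Jiang, H.-H.~Tseng, On Virasoro constraints for orbifold Gromov--Witten theory. Int. Math. Res. Not. (2010), 756--781.
\bibitem{Mar} O.~Marchal, WKB solutions of difference equations and reconstruction by the topological recursion. arXiv:1703.06152.
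\bibitem{Mil} T.~Milanov, The Eynard--Orantin recursion for the total ancestor potential. Duke Math. J. 163 (2014), 1795--1824; arXiv:1211.5847.
\bibitem{MST} T.~Milanov, Y.~Shen, H.-H.~Tseng, Gromov--Witten theory of Fano orbifold curves, Gamma integral structures and ADE-Toda hierarchies. Geom. Topol. 20 (2016), 2135--2218.
\bibitem{NP} N.~Nekrasov, V.~Pestun, Seiberg--Witten geometry of four dimensional $N=2$ quiver gauge theories. arXiv:1211.2240.
\bibitem{St} R.~Steinberg, Regular elements of semisimple algebraic groups. Publ. Math. IH\'ES 25 (1965), 49--80.
\bibitem{Te} C.~Teleman, The structure of 2D semi-simple field theories. Invent. Math. 188 (2012), 525--588.
\bibitem{YZ} D.~Yang, J.~Zhou, From Toda hierarchy to KP hierarchy. SIGMA 21 (2025), 068.
\end{thebibliography}

\end{document}
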